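\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Second derivative estimates for augmented Hessian equations]
{A short proof of the second derivative estimates for augmented Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the global second derivative estimates of
Jiang, Trudinger and Yang for the Dirichlet problem for augmented $k$-Hessian equations
with a regular matrix function. The reduction to the boundary uses a different auxiliary
function and one rotation of the frame. It needs no second derivatives of the operator
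and no splitting of the eigenvalues. The boundary estimate needs no strict subsolution,
and the double normal derivative is bounded without the usual division into two cases.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is concerned with the augmented Hessian equation
\begin{equation}\label{eq}
S_k[D^2u-A(x,Du)]=B(x,Du)\quad\text{in }\Omega,
\end{equation}
under the Dirichlet boundary condition
\begin{equation}\label{bc}
u=\varphi\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $A$ takes values in the symmetric
$n\times n$ matrices, and $S_k[W]$, $1\le k\le n$, is the $k$-th elementary symmetric
function of the eigenvalues of $W$. Write $A_{ij,l}=D_{p_l}A_{ij}$ and
$A_{ij,lm}=D^2_{p_lp_m}A_{ij}$. The matrix function $A$ is called \emph{regular} if
\begin{equation}\label{reg}
A_{ij,lm}(x,p)\,\xi_i\xi_j\eta_l\eta_m\ge0
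\quad\text{whenever }(x,p)\in\bar\Omega\times\R^n,\ \xi\perp\eta .
\end{equation}
This is the weak form of the Ma--Trudinger--Wang condition \cite{MTW,TW}.

For $A=0$ the classical theory goes back to Caffarelli, Nirenberg and Spruck \cite{CNS}
and Trudinger \cite{Tru}. For regular $A$, Jiang, Trudinger and Yang obtained second
derivative estimates from a subsolution, first for $k=n$ in \cite{JTY1} and then for
all $k$ in \cite{JTY2}. Jiang and Trudinger \cite{JT1,JT2} shortened the argument and
extended it to general operators. Related estimates on Riemannian manifolds are in
\cite{Guan2,GJ}, and a recent unified treatment of equations without lower order terms
is in \cite{PR}.

Let $\Gamma_k^+$ be the cone of symmetric matrices on which $S_1,\dots,S_k$ are positive.
A function $u$ is \emph{admissible} if $D^2u-A(x,Du)$ lies in the closure of
$\Gamma_k^+$. We shall prove the two main theorems of \cite{JTY2}, with their hypotheses
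unchanged.

\begin{theorem}\label{T1}
Let $A,B\in C^2(\bar\Omega\times\R^n)$, where $A$ is regular, $B>0$, and
$\tilde B=B^{1/k}$ is convex in $p$. Assume that some $\ul u\in C^2(\bar\Omega)$ satisfies
\begin{equation}\label{adm}
\ul W:=D^2\ul u-A(x,D\ul u)\in\Gamma_k^+\quad\text{in }\bar\Omega .
\end{equation}
Then every admissible solution $u\in C^4(\Omega)\cap C^2(\bar\Omega)$ of \eqref{eq} satisfies
\begin{equation}\label{est1}
\sup_\Omega|D^2u|\le C\Big(1+\sup_{\partial\Omega}|D^2u|\Big),
\end{equation}
with $C$ depending only on $k,n,A,B,\Omega,\ul u$ and $\sup_\Omega(|u|+|Du|)$.
\end{theorem}

\begin{theorem}\label{T2}
Assume moreover that $\partial\Omega\in C^4$, $\varphi\in C^4(\partial\Omega)$, and
\begin{equation}\label{sub}
S_k[\ul W]\ge B(x,D\ul u)\quad\text{in }\Omega,\qquad
\ul u=\varphi\quad\text{on }\partial\Omega .
\end{equation}
Then every admissible solution $u\in C^4(\Omega)\cap C^2(\bar\Omega)$ of
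\eqref{eq}--\eqref{bc} satisfies $\sup_\Omega|D^2u|\le C$, with $C$ depending only on
$k,n,A,B,\Omega,\varphi,\ul u$ and $\sup_\Omega(|u|+|Du|)$.
\end{theorem}

The simplest earlier proof known to us consists of \cite[Lemma 2.1, Theorem 3.1]{JT1} and
\cite[Section 2]{JT2}. With $\{w_{ij}\}=D^2u-A(x,Du)$, it maximizes
\[
\log w_{\xi\xi}+\tfrac a2\big(1+\tfrac12|Du|^2\big)^2+be^{K(\ul u-u)}.
\]
It then applies the Andrews--Gerhardt formula \cite{And,Ger} for the second derivatives
of the operator, splits the eigenvalues into groups, and balances a small $a$ against a
large $b$. We maximize instead
\begin{equation}\label{H}
H=\big(w_{\xi\xi}+K|Du|^2\big)\,e^{b(\ul u-u)},
\end{equation}
where $K$ is just a bound for $D_p^2A$. Since $|Du|^2$ no longer appears in the weight,
the logarithmic gradient of the weight is bounded. We differentiate the equation in a
frame whose rate of rotation is given by this gradient. The rotation cancels the bad term
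produced by the weight, and its error is only linear in the eigenvalues. The proof thus
ends with one quadratic inequality, \eqref{final}, in which all eigenvalues and all $k$
are treated alike.

At the boundary, the inequality used for Theorem \ref{T1} also provides the barrier, so
$\ul u$ is never perturbed to a strict subsolution. For the double normal derivative we
note that the mixed estimate already makes $Du$ Lipschitz along $\partial\Omega$. Taylor's
formula can then be applied directly to the coefficient of this derivative in
\eqref{eq}. This replaces the two cases and the construction of a function majorizing
$D_nu$ in \cite{JTY2,JT2}. Unlike the argument of \cite{JT2}, this step uses the algebra
of $S_k$.

Several of the ideas come from earlier work. Lemma \ref{L1} combines the barrier
computation of \cite{JTY1,JTY2,JT1} with Guan's device \cite{Guan1} of adding a large
rank one matrix. The weight $e^{b(\ul u-u)}$ occurs in \cite{Guan2}, and the sum of a
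second derivative and $|Du|^2$ is used in \cite{Chen}. Lemma \ref{L2} is a variational
form of the off-diagonal part of the Andrews--Gerhardt formula, whose usefulness for such
estimates is known from \cite{CW,SUW}. Comparison after an isometry also underlies
multi-point maximum principles; see for instance \cite{HLT}. At the boundary we use the
infinitesimal rotations of \cite{CNS} and the choice of an extremal point from \cite{Tru}.

Section \ref{S2} contains the notation and two lemmas. Theorems \ref{T1} and \ref{T2} are
proved in Sections \ref{S3} and \ref{S4}, and Section \ref{S5} treats coefficients
depending on $u$. Apart from the classical maximum principle, the only results that we
quote are the algebraic facts at the start of Section \ref{S2}.

\section{Preliminaries}\label{S2}

Let $F=S_k^{1/k}$ and $F^{ij}=\partial F/\partial w_{ij}$. The following facts hold in
every dimension; see \cite{Gar}, \cite[Section 1]{CNS} and \cite[Section 2]{Wang}.
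\begin{itemize}
\item[(P1)] $\Gamma_k^+$ is an open convex cone containing the positive definite matrices,
and $S_k=0$ on its boundary.
\item[(P2)] In $\Gamma_k^+$, the function $F$ is concave and $\{F^{ij}\}$ is positive
definite. If $W$ is diagonal, so is $\{F^{ij}(W)\}$.
\item[(P3)] If $k\ge2$ and $W\in\Gamma_k^+$, then
$S_k[W]\le C(n,k)S_{k-1}[W]^{k/(k-1)}$, and the restriction of the quadratic form $W$ to
any hyperplane belongs to $\Gamma_{k-1}^+$ in dimension $n-1$.
\end{itemize}
Since $F$ is homogeneous of degree one, its concavity amounts to G\aa rding's inequality
\begin{equation}\label{G}
F(M)\le F^{ij}(W)M_{ij}\quad\text{for }M,W\in\Gamma_k^+,\quad
\text{with equality if }M=W.
\end{equation}

From now on the hypotheses of Theorem \ref{T1} are in force. As $B>0$, the matrix
$W=\{w_{ij}\}=D^2u-A(x,Du)$ lies in $\Gamma_k^+$ throughout $\bar\Omega$, and
$F(W)=\tilde B(x,Du)$. With the coefficients evaluated along $u$, set
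\[
\cL=F^{ij}(D_{ij}-A_{ij,m}D_m)-\tilde B_{p_m}D_m,\qquad
\cT=\sum_iF^{ii},\qquad v=\ul u-u .
\]
Taking $M=I$ in \eqref{G} gives $\cT\ge1$. Hence one differentiation of the equation yields
\begin{equation}\label{once}
\cL u_m=F^{ij}D_{x_m}A_{ij}+D_{x_m}\tilde B=O(\cT).
\end{equation}
The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on the
quantities allowed in the theorem being proved. The hypotheses, $\cL$ and $\cT$ are
invariant under rigid changes of coordinates, with $A$ transforming as a quadratic form.
At a point where $W$ is diagonal we write $\lambda_i=w_{ii}$ and $f_i=F^{ii}$. At such a
point all sums over $i$ are displayed; other repeated indices are summed.

The first lemma supplies both the interior weight and the boundary barrier.

\begin{lemma}\label{L1}
There are constants $\epsilon,N>0$, with the same dependence as $C$ in \eqref{est1},
such that in $\Omega$
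\begin{equation}\label{barrier}
\cL v+NF^{ij}(v_iv_j+\zeta_i\zeta_j)\ge\epsilon\cT
\quad\text{for every vector $\zeta$ with }|\zeta|\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ such that $\ul W-3\epsilon I\in\Gamma_k^+$ in $\bar\Omega$. By \eqref{G},
$F^{ij}\ul w_{ij}\ge3\epsilon\cT$. At a given point, diagonalize $W$. Taylor's formula gives
\[
v_{ii}-A_{ii,m}v_m=\ul w_{ii}-\lambda_i+\tfrac12A_{ii,lm}(x,p^{(i)})v_lv_m
\]
for some $p^{(i)}$ between $Du$ and $D\ul u$. In the last term, the part with $l,m\ne i$
is nonnegative by \eqref{reg}, and the rest is $O(|v_i|)$. Since
$\sum_if_i\lambda_i=\tilde B$, it follows that
\[
\cL v\ge3\epsilon\cT-C\sum_if_i|v_i|-C .
\]
For large $N$ we have $C|v_i|\le\epsilon+Nv_i^2$ and, by \eqref{G} again,
\[
C\le(\epsilon^{k-1}N)^{1/k}\le F(\epsilon I+N\zeta\otimes\zeta)
\le\epsilon\cT+NF^{ij}\zeta_i\zeta_j .
\]
These three inequalities give \eqref{barrier}.
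\end{proof}

The second lemma is \eqref{G} in a rotating frame.

\begin{lemma}\label{L2}
Let $W(t)$ be a $C^2$ curve in $\Gamma_k^+$ with $W(0)$ diagonal, and let
$s_2,\dots,s_n\in\R$ be arbitrary. Then, at $t=0$,
\begin{equation}\label{rot}
\sum_if_i\ddot w_{ii}\ge\frac{d^2}{dt^2}F(W)+\sum_{i>1}(f_i-f_1)E_i,
\qquad E_i:=4s_i\dot w_{1i}-2(\lambda_1-\lambda_i)s_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=(0,s_2,\dots,s_n)$, and let $R$ be the skew-symmetric matrix with $Re_1=s$ and
$Re_i=-s_ie_1$ for $i>1$. Then $R^2e_1=-|s|^2e_1$ and $R^2e_i=-s_is$ for $i>1$. The
matrix $Z(t)=e^{-tR}W(t)e^{tR}$ has the same eigenvalues as $W(t)$. So \eqref{G} gives
$\sum_if_iZ_{ii}(t)\ge F(W(t))$, with equality at $t=0$, where $f_i=F^{ii}(W(0))$. The
second derivatives at $t=0$ therefore satisfy the same inequality. Differentiating
$Z_{ii}=e^{tR}e_i\cdot We^{tR}e_i$ twice at $t=0$, we find
\[
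\ddot Z_{ii}=\ddot w_{ii}+4Re_i\cdot\dot We_i+2Re_i\cdot WRe_i+2R^2e_i\cdot We_i .
\]
This equals $\ddot w_{11}+\sum_{j>1}E_j$ for $i=1$, and $\ddot w_{ii}-E_i$ for $i>1$,
which proves \eqref{rot}.
\end{proof}

\section{Global estimates for second derivatives}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $K$ be one plus the supremum of $|A_{ij,lm}(x,Du)\xi_i\xi_j\eta_l\eta_m|$ over
$x\in\Omega$ and unit vectors $\xi,\eta$. Let $b\ge2N$ be a constant to be fixed at the
end. Until then, $C$ and $O(\cdot)$ do not depend on $b$, and $C_b$ denotes constants that
may. Since $W$ has positive trace, it suffices to bound the function $H$ in \eqref{H}, for
$x\in\bar\Omega$ and $|\xi|=1$, by the right hand side of \eqref{est1}. We may therefore
assume that $H$ attains its maximum at a point $x_0\in\Omega$ with $\xi=e_1$, that
$W(x_0)$ is diagonal, and that its largest eigenvalue $\lambda_1$ is at least $1$.
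We have to bound $\lambda_1$.

Write
\[
h=w_{11}+K|Du|^2=u_{11}+g(x,Du),\qquad g(x,p)=K|p|^2-A_{11}(x,p).
\]
All calculations below are made at $x_0$, where
\[
u_{ij}=\lambda_i\delta_{ij}+O(1),\qquad |\lambda_i|\le(n-1)\lambda_1,\qquad
\lambda_1\le h\le C\lambda_1 .
\]
Put $s_i=-bv_i(x_0)$, so that $|s_i|\le C_b$. The function $he^{bv}$ has a maximum at
$x_0$. Hence $h_i=hs_i$ and $\cL h\le h\big(\sum_if_is_i^2-b\cL v\big)$. Using
Lemma \ref{L1} with $\zeta=e_1$, together with $N/b\le1/2$, we obtain
\begin{equation}\label{upper}
\cL h\le\tfrac32h\sum_{i>1}f_is_i^2-b\epsilon\lambda_1\cT+C_bf_1\lambda_1 .
\end{equation}

For a lower bound, apply Lemma \ref{L2} to the curve $W(x_0+te_1)$ with these
$s_2,\dots,s_n$, and let $E=\sum_{i>1}(f_i-f_1)E_i$. By the chain rule,
\begin{align*}
D_{11}w_{ii}&=u_{11ii}-A_{ii,m}u_{11m}-A_{ii,11}\lambda_1^2+O(\lambda_1),\\
D_{11}[\tilde B(x,Du)]&=\tilde B_{p_m}u_{11m}+\tilde B_{p_1p_1}\lambda_1^2+O(\lambda_1).
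\end{align*}
Here $\tilde B_{p_1p_1}\ge0$ by convexity, and $A_{ii,11}\ge0$ for $i>1$ by \eqref{reg}.
Thus \eqref{rot} gives
\begin{equation}\label{Lu11}
\cL u_{11}\ge E-Kf_1\lambda_1^2-C\lambda_1\cT .
\end{equation}
The chain rule and \eqref{once} also give
\begin{equation}\label{Lg}
\cL[g(x,Du)]=g_{p_m}\cL u_m+\sum_if_ig_{p_ip_i}\lambda_i^2+O(\lambda_1\cT)
\ge(K+1)\sum_if_i\lambda_i^2-C\lambda_1\cT .
\end{equation}
To estimate $E$, note that
\[
D_1w_{1i}=u_{11i}+O(\lambda_1)=h_i+O(\lambda_1)=hs_i+O(\lambda_1).
\]
Consequently $|E_i|\le C_b\lambda_1$. Since $\lambda_1\le h$, Cauchy's inequality also gives
\[
E_i\ge2hs_i^2-C\lambda_1|s_i|-2|\lambda_i|s_i^2
\ge\tfrac32hs_i^2-C\lambda_1-C_b|\lambda_i| .
\]
We use the first bound for the terms $f_1E_i$ and the second for the terms $f_iE_i$.
Adding \eqref{Lu11} and \eqref{Lg} then yields
\begin{equation}\label{lower}
\cL h\ge\tfrac32h\sum_{i>1}f_is_i^2+\sum_if_i\lambda_i^2-C_b\sum_if_i|\lambda_i|
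-C\lambda_1\cT .
\end{equation}

The first terms on the right of \eqref{upper} and \eqref{lower} cancel, leaving
\begin{equation}\label{final}
\sum_if_i\Big[\lambda_i^2-C_b|\lambda_i|+(b\epsilon-C)\lambda_1\Big]\le0 .
\end{equation}
Fix $b\ge2N$ with $b\epsilon\ge C+1$. Every bracket is then at least $\lambda_1-C_b^2/4$,
so $\lambda_1\le C_b^2/4$.
\end{proof}

\section{Second derivative estimates on the boundary}\label{S4}

We now assume the hypotheses of Theorem \ref{T2}. First we check that
\begin{equation}\label{comp}
v\le0\quad\text{in }\Omega .
\end{equation}
By \eqref{G} and \eqref{sub},
$F^{ij}(\ul w_{ij}-w_{ij})\ge\tilde B(x,D\ul u)-\tilde B(x,Du)$, and so
$F^{ij}v_{ij}\ge-C\cT|Dv|$. The matrix $\{F^{ij}\}$ is continuous and positive definite
on $\bar\Omega$, and $v=0$ on $\partial\Omega$. So \eqref{comp} follows from the weak
maximum principle \cite[Theorem 3.1]{GT}.

Given a boundary point, take it as the origin, with inner normal $e_n$. In a ball
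$B_{r_0}$, whose radius depends only on $\Omega$, the domain is given by $x_n>\rho(x')$.
Here $x'=(x_1,\dots,x_{n-1})$, $\rho\in C^4$, $\rho(0)=0$ and $D\rho(0)=0$. Greek indices
run from $1$ to $n-1$. We regard $\varphi$ as a function of $x'$ and put
$\tau_\alpha=e_\alpha+\rho_\alpha e_n$. Differentiation of $u(x',\rho(x'))=\varphi(x')$ gives
\begin{equation}\label{tang}
\tau_\alpha\cdot Du=\varphi_\alpha,\qquad
\tau_\alpha\cdot D^2u\,\tau_\beta=\varphi_{\alpha\beta}-u_n\rho_{\alpha\beta}
\qquad\text{on }\partial\Omega\cap B_{r_0}.
\end{equation}
The same identities hold for $\ul u$. In particular $|u_{\alpha\beta}(0)|\le C$. Both of
the remaining estimates come from the next lemma.

\begin{lemma}\label{L3}
Let $X(x)=a+Rx$, where $R$ is skew-symmetric, and let $\ell$ be an affine function.
Suppose that the coefficients of $X$ and $\ell$ are bounded by $C_0$, and that
$z=X\cdot Du-\ell$ satisfies
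\[
z(0)=0,\qquad z\le C_0|x|^2\quad\text{on }\partial\Omega\cap B_{r_0}.
\]
Then $z_n(0)\le C$, where $C$ also depends on $C_0$.
\end{lemma}

\begin{proof}
The matrices $\{F^{ij}\}$ and $W$ commute, so their product is symmetric and
$R_{mi}F^{ij}w_{jm}=0$. Hence, by \eqref{once},
\[
\cL z=X_m\cL u_m+2R_{mi}F^{ij}u_{jm}+O(\cT)=O(\cT).
\]
Let $d=x_n-\rho(x')$. For a constant $\mu>0$ consider
\[
\psi=\frac{1-e^{Nv}}N+\mu(d+|x|^2)-\frac N2d^2
\quad\text{in }\Omega_r=\Omega\cap B_r,
\]
where $r<r_0$ is so small that $Nd\le\mu$ in $\Omega_r$. By \eqref{comp},
$\psi\ge\mu|x|^2$ there. By \eqref{comp} and Lemma \ref{L1} with $\zeta=Dd$,
\begin{align*}
\cL\psi&=-e^{Nv}(\cL v+NF^{ij}v_iv_j)-NF^{ij}d_id_j+(\mu-Nd)\cL d+\mu\cL|x|^2\\
&\le(-\epsilon e^{Nv}+C\mu)\cT .
\end{align*}
Fix $\mu$ so small that the last expression is at most $-\mu\cT$, and then fix $r$. As $z$
is bounded, $z\le C|x|^2$ on the whole of $\partial\Omega_r$. Thus, for a large constant
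$C'$, we have $\cL(z-C'\psi)>0$ in $\Omega_r$ and $z\le C'\psi$ on $\partial\Omega_r$. The
maximum principle gives $z\le C'\psi$ in $\Omega_r$. Both sides vanish at the origin, so
$z_n(0)\le C'\psi_n(0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, it suffices to bound $D^2u$ on $\partial\Omega$.

\smallskip
\emph{Mixed derivatives.} Fix $\alpha<n$ and take
\[
X=e_\alpha+\rho_{\alpha\beta}(0)(x_\beta e_n-x_ne_\beta),\qquad
\ell=\varphi_\alpha(0)+\varphi_{\alpha\beta}(0)x_\beta .
\]
On $\partial\Omega\cap B_{r_0}$ we have $X=\tau_\alpha+O(|x|^2)$, so
$X\cdot Du-\ell=O(|x|^2)$ by \eqref{tang}. Lemma \ref{L3}, applied with both signs, gives
$|u_{\alpha n}(0)|\le C$. The origin was an arbitrary boundary point, so $|D^2u\,\tau|\le C$
for every unit vector $\tau$ tangent to $\partial\Omega$. Integrating along the boundary,
we get
\begin{equation}\label{Lip}
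|Du(x)-Du(0)|\le C|x'|\quad\text{on }\partial\Omega\cap B_{r_0}.
\end{equation}

\smallskip
\emph{Double normal derivative.} Let $\nu$ be the inner unit normal of $\partial\Omega$.
Denote by $W'$ and $\ul W'$ the restrictions of $W$ and $\ul W$ to the tangent space. The
trace of $W$ is positive, so $w_{\nu\nu}\ge-C$. If $k=1$, the equation itself bounds
$w_{\nu\nu}$. Let $k\ge2$ and put $\sigma=S_{k-1}[W']$, which is positive by (P3) and
bounded by \eqref{tang}. In an orthonormal tangent frame diagonalizing $W'$, expansion of
the principal minors gives
\begin{equation}\label{expand}
B=\sigma w_{\nu\nu}+S_k[W']
-\sum_\alpha\frac{\partial S_{k-1}[W']}{\partial w_{\alpha\alpha}}\,w_{\alpha\nu}^2 ,
\end{equation}
where $S_k[W']=0$ if $k=n$. The last two terms are bounded, so $\sigma w_{\nu\nu}\le C$.
It remains to bound $\sigma$ from below.

The sum in \eqref{expand} is nonnegative by (P2). Also $S_k[W']\le C_1\sigma$ for a
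controlled constant $C_1$: either $S_k[W']\le0$, or $W'\in\Gamma_k^+$ and (P3) applies.
Therefore
\begin{equation}\label{low}
\sigma\,(w_{\nu\nu}+C_1)\ge B\ge c\quad\text{on }\partial\Omega .
\end{equation}

Now place the origin at a point where $\sigma$ attains its minimum over $\partial\Omega$.
For $x=(x',\rho(x'))$ define
\[
M_{\alpha\beta}(x',p)=\varphi_{\alpha\beta}-p_n\rho_{\alpha\beta}
-\tau_\alpha\cdot A(x,p)\tau_\beta,\qquad
\Phi(x',p)=S_{k-1}\big[\{\tau_\alpha\cdot\tau_\beta\}^{-1}M(x',p)\big].
\]
By \eqref{tang}, $\sigma(x)=\Phi(x',Du(x))$. Since $S_{k-1}$ is a polynomial in the
entries of a matrix, the $C^2$ norm of $\Phi$ for bounded $p$ is controlled by $A$,
$\varphi$ and $\Omega$. In what follows, derivatives of $\Phi$ and $M$ are evaluated at
$(0,Du(0))$. Taylor's formula and \eqref{Lip} give, on $\partial\Omega\cap B_{r_0}$,
\[
0\le\sigma(x)-\sigma(0)\le D_{x'}\Phi\cdot x'+D_p\Phi\cdot(Du(x)-Du(0))+C|x|^2 .
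\]
So Lemma \ref{L3} applies with the constant field $X=-D_p\Phi$ and
$\ell=X\cdot Du(0)+D_{x'}\Phi\cdot x'$. It gives $-\Phi_{p_m}u_{mn}(0)\le C$. Put
$\vartheta=-\Phi_{p_n}$. Both $\vartheta$ and the mixed derivatives are bounded, so
$\vartheta\,(w_{nn}(0)+C_1)\le C$. By \eqref{low}, the factor $w_{nn}(0)+C_1$ is at least
$c/\sigma(0)$. Hence
\begin{equation}\label{theta}
\vartheta\le C\sigma(0).
\end{equation}

Finally we compare with $\ul u$ at the origin. By \eqref{comp}, $D\ul u=Du-te_n$ there,
with $0\le t\le C$. By \eqref{reg}, the quadratic form $M(0,p)$ is concave in $p_n$, and so
\[
\ul W'=M(0,D\ul u)\le W'-tM_{p_n}.
\]
Apply \eqref{G} in dimension $n-1$ to $G=S_{k-1}^{1/(k-1)}$, whose derivative
$\{G^{\alpha\beta}\}$ at $W'$ is positive definite. Together with \eqref{theta}, this gives
\[
G(\ul W')\le G^{\alpha\beta}(W'-tM_{p_n})_{\alpha\beta}
=\sigma(0)^{\frac1{k-1}}\Big(1+\frac{t\vartheta}{(k-1)\sigma(0)}\Big)
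\le C\sigma(0)^{\frac1{k-1}} .
\]
By \eqref{adm} and (P3), $G(\ul W')$ has a positive minimum over $\partial\Omega$, which
does not depend on $u$. Thus $\sigma\ge\sigma(0)\ge c$, and $w_{\nu\nu}\le C$ on
$\partial\Omega$.
\end{proof}

\section{Equations depending on the solution}\label{S5}

The same proof covers the equation
\begin{equation}\label{gen}
S_k[D^2u-A(x,u,Du)]=B(x,u,Du)\quad\text{in }\Omega .
\end{equation}
Here $A,B\in C^2(\bar\Omega\times\R\times\R^n)$, $A$ is regular, $B>0$, and $B^{1/k}$ is
convex in $p$. We state the hypotheses on $\ul u$ relative to $u$, as in \cite{JT1,JT2},
where the following result is obtained for more general operators.

\begin{theorem}\label{T3}
Suppose that $\ul W=D^2\ul u-A(x,u,D\ul u)$ takes its values in a compact set
$\mathcal K\subset\Gamma_k^+$, and replace $B(x,D\ul u)$ by $B(x,u,D\ul u)$ in
\eqref{sub}. Then Theorems \ref{T1} and \ref{T2} hold for \eqref{gen}, with constants
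depending also on $\mathcal K$.
\end{theorem}

\begin{proof}
Repeat the proofs with the coefficients $A(x,u(x),p)$ and $B(x,u(x),p)$. The constant
$\epsilon$ and the lower bound for $G(\ul W')$ are now determined by $\mathcal K$. The
derivatives of the new coefficients up to second order are controlled, except for the
pure second derivatives in $x$, which are $O(1+|D^2u|)$. These occur in two places. In
\eqref{Lu11} and \eqref{Lg} they are absorbed by the term $C\lambda_1\cT$. In the $C^2$
norm of $\Phi$ they are taken along $\partial\Omega$, where $u=\varphi$, so they are bounded.
\end{proof}

\end{document}
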